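# The Jaynes–Gibbs principle without translational invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Jaynes–Gibbs maximum-entropy problem for inhomogeneous media in the large-$N$ $\phi^4$ theory, at any coupling and arbitrarily far from equilibrium. The data are finitely many mode occupations and Fourier components of averaged energy and momentum densities. All data in the interior of the attainable set determine exactly one density matrix and one set of Lagrange multipliers. We give the generalized KMS conditions in closed form and prove that the pressure is finite at all times. For a weak temperature modulation of the state of Tututi and Jizba we calculate the pressure to all orders in gradients and coupling. At arbitrary amplitude we find its leading term for short gathering times.

## Introduction: Jaynes–Gibbs principle in an inhomogeneous medium

Our aim is to extend the construction of Tututi and Jizba [1] to media invariant under neither spatial nor temporal translations. Following Jaynes [2], they maximize $S=-{\rm Tr}\,\rho\ln\rho$ subject to initial data. They solve the equations for the multipliers, and calculate the pressure, for a homogeneous stationary medium with a mode-dependent temperature. For general data their solution is formal, and inhomogeneous media are left open.

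Homogeneous ensembles of the large-$N$ model have since been studied in connection with quenches [3]. Inhomogeneous exponential density matrices underlie relativistic hydrodynamics [4], where the multipliers are assumed to exist and are treated in a gradient expansion. Exact results for given temperature profiles are known in two-dimensional conformal theories [5]. Duboscq and Pinaud [6] study entropy maximization under local constraints for non-relativistic particles.

Solvability is not automatic. It fails for open sets of data in classical kinetic theory [7]. Moreover, in $3+1$ dimensions a spatial average of the energy density at a sharp time is unbounded below [8].

We work in a periodic box of volume $V$ in $d\le3$ space dimensions, with

$$H=\sum_{a=1}^NH_0^{(a)}+\frac{\lambda N}{8}\int\big(N^{-1}{:}\Phi_\Lambda^2{:}-s\big)^2dx,\qquad H_0=\sum_k\omega_ka_k^\dagger a_k .$$

Here $\omega_k=\sqrt{k^2+m^2}$, $m>0$, $\lambda\ge0$, and the real constant $s$ fixes the bare mass. The field $\Phi_\Lambda$ contains the modes $|k|\le\Lambda$. The free part has no cutoff.

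At large $N$, a *state* is a one-component density matrix with $E_0=\langle H_0\rangle<\infty$. Its energy is $E_0+\int U$, where

$$\sigma(x)=\langle{:}\phi_\Lambda^2(x){:}\rangle,\qquad U=\tfrac\lambda8(\sigma-s)^2 .$$

Let $t^{\mu\nu}(t,x)$ be the normal-ordered canonical stress tensor of the free field with the same Cauchy data at $t=0$. Let $w$ be an even probability measure on a gathering interval $[-\tau,\tau]$, and let $\oint d\mathbf n$ denote the average over unit vectors. Define

$$e(x)=\int w(dt)\Big[\langle t^{00}(t,x)\rangle+\oint U(x+t\mathbf n)\,d\mathbf n\Big],\qquad j^i(x)=\int w(dt)\langle t^{0i}(t,x)\rangle. \tag{1}$$

These densities integrate to the exact energy and momentum. For $\lambda=0$ they are time averages of the kind proposed in [1]. For $\lambda>0$ they are point-split observables at $t=0$.

The data $g_i(\rho)$ are the total energy, finitely many other real Fourier components of $e$ and $\mathbf j$, and finitely many sums $\sum_k\xi^{(i)}_k\langle a_k^\dagger a_k\rangle$ with bounded real weights. The last kind includes the single-mode energies of [1]. We omit redundant data, so that no non-trivial linear combination of the $g_i$ is constant. We treat two cases:

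* **(A)** $w$ has a smooth density, and $\Lambda<\infty$ if $d=3$.
* **(B)** $d\le2$, $w=\delta$, and $\mathbf j$ is not among the data.

For $d\le2$ we allow $\Lambda=\infty$.

A vector $F$ of multipliers defines trigonometric polynomials $\beta,\mathbf b$ and a bounded sequence $\xi$ through

$$F\cdot g(\rho)=\int(\beta e-\mathbf b\cdot\mathbf j)+\sum_k\xi_k\langle a_k^\dagger a_k\rangle=\langle Q_F\rangle+\int\tilde\beta\,U .$$

Here $Q_F$ is quadratic and normal ordered, and

$$\bar\beta(x,\mathbf n)=\int w(dt)\,(\beta-\mathbf n\cdot\mathbf b)(x+t\mathbf n),\qquad\tilde\beta=\oint\bar\beta\,d\mathbf n .$$

The field $\mathbf b$ drops out of $\tilde\beta$ because $w$ is even. Put

$$\psi(F)=\sup_\rho\,[S(\rho)-F\cdot g(\rho)],\qquad\mathcal D=\{F:\psi(F)<\infty\},$$

and let $\mathcal G$ be the convex hull of the attainable data.

**Theorem 1.** *In cases (A) and (B), for every $\lambda\geq0$, the following hold.*

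*(i) For each $g^*$ in the interior of $\mathcal G$, exactly one state maximizes $S$ subject to $g(\rho)=g^*$. It is the self-consistent state*

$$\rho_F=\frac{e^{-K}}{{\rm Tr}\,e^{-K}},\qquad K=Q_F+\frac12\int\tilde\beta\,v\,{:}\phi_\Lambda^2{:},\qquad v=\frac\lambda2(\sigma-s). \tag{2}$$

*(ii) The set $\mathcal D$ is open and convex. The map $F\mapsto g(\rho_F)$ is a bijection from $\mathcal D$ onto the interior of $\mathcal G$, with inverse $F=\partial S_{\max}/\partial g^*$.*

*(iii) Every $F\in\mathcal D$ has $\bar\beta>0$. Every $F$ with $\beta>|\mathbf b|$ and $\xi=0$ lies in $\mathcal D$.*

## Solution of the constraint equations

The passage from an open $\mathcal D$ to solvability follows the theory of regular exponential families [9]. The main task is to show that $\mathcal D$ is open and that no energy escapes to infinite momentum.

We use two standard facts. First, the set $\{E_0\le E\}$ is compact in trace norm, $S$ is continuous on it, and $S\le\delta E_0+C_\delta$ for every $\delta>0$ [10]. Second, replacing a state by the centred Gaussian state with the same second moments does not lower $S$ [11].

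**Vertices.** Write a quadratic density as

$$X(x)=\frac1V\sum_{k,p}\Big[X^+_{kp}e^{-i(k-p)x}a_k^\dagger a_p+\tfrac12\big(X^-_{kp}e^{-i(k-p)x}a_k^\dagger a_{-p}^\dagger+{\rm h.c.}\big)\Big].$$

The vertices of $t^{00}$, $t^{0i}$ and ${:}\phi_\Lambda^2{:}$ are

$$e^\pm=\frac{k\cdot p+m^2\pm\omega_k\omega_p}{2\sqrt{\omega_k\omega_p}},\qquad\mathbf j^\pm=\frac{\omega_kp\pm\omega_pk}{2\sqrt{\omega_k\omega_p}},\qquad\sigma^\pm=\frac{1_{|k|,|p|\le\Lambda}}{\sqrt{\omega_k\omega_p}}. \tag{3}$$

Time averaging multiplies a vertex by $\hat w(\nu^\pm)$, where $\nu^\pm=\omega_k\mp\omega_p$ and $\hat w(\nu)=\int e^{i\nu t}w(dt)$. At fixed $q=k-p$,

$$e^-=-\frac{q^2-(\omega_k-\omega_p)^2}{4\sqrt{\omega_k\omega_p}},\qquad\mathbf j^-=O(1). \tag{4}$$

The number-conserving part of $Q_F$ is $a^\dagger Aa=\sum A_{kp}a_k^\dagger a_p$. The matrix $A$ is *banded*, meaning that only finitely many $q$ occur. With $\hat p=p/|p|$ and $\bar\beta_q$ the Fourier coefficients of $\bar\beta$,

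$$A_{p+q,p}=|p|\,\bar\beta_q(\hat p)+O(1). \tag{5}$$

**Soft observables.** Put $\gamma_{kp}=\langle a_p^\dagger a_k\rangle$, $\alpha_{kp}=\langle a_ka_p\rangle$, $n_k=\gamma_{kk}$ and $\mathcal N=\sum a_k^\dagger a_k$. The Cauchy–Schwarz inequality $|\langle a(f)a_k\rangle|^2\le\langle a(f)a^\dagger(f)\rangle n_k$ gives

$$\sum_p|\alpha_{kp}|^2\le(1+\langle\mathcal N\rangle)n_k,\qquad\sum_{k,p}(\omega_k+\omega_p)|\alpha_{kp}|^2\le C(1+E_0)^2. \tag{6}$$

We also have $\|\sigma\|_2\le C(1+E_0)$. This is clear for finite $\Lambda$. For $\Lambda=\infty$ the pair part is bounded by (6) and $\sum\omega_k^{-3}<\infty$. By Young's and Hölder's inequalities, the other part is at most $C\|\sqrt{n/\omega}\|_{4/3}^2\le CE_0\|\omega^{-1}\|_4^2$.

Call a normal-ordered quadratic observable *soft* if, for every $\delta>0$, it is a quadratic form in finitely many modes plus a remainder whose expectation is bounded in modulus by $\delta(1+E_0)$. Bounded one-particle operators are soft. By (6), so are pair terms whose kernel $B$ satisfies $\sum|B_{kp}|^2/(\omega_k+\omega_p)<\infty$. Thus (4) shows that $Q_F-a^\dagger Aa$ is soft in both cases. Approximation by trigonometric polynomials shows that $\int f\,{:}\phi_\Lambda^2{:}$ is soft for every $f\in L^2$.

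**Lemma 1.** *If $F\in\mathcal D$, then $\bar\beta>0$.*

*Proof.* Suppose that $\bar\beta$ has a non-positive minimum at $(x_0,\mathbf n_0)$. Take the normalized one-particle packet $u_p=e^{-ipx_0}\chi_p$, where $\chi_p\propto\chi((p-r\mathbf n_0)/\sqrt r)$, $\chi$ is a real smooth bump and $r$ is large. Then $\sum_p(\chi_{p+q}-\chi_p)^2=O(1/r)$. Inserting $2\chi_k\chi_p=\chi_k^2+\chi_p^2-(\chi_k-\chi_p)^2$ and using (5),

$$\langle u,Au\rangle=\sum_p\chi_p^2\,|p|\,\bar\beta(x_0,\hat p)+O(1)\le C .$$

The last step holds because $\bar\beta(x_0,\hat p)\le C|\hat p-\mathbf n_0|^2=O(1/r)$ on the packet.

Pair terms vanish in this state, and $\|\sigma\|_2^2\le\|\sigma\|_1\|\sigma\|_\infty=O(r^{d/2-2})$. An equal mixture of $J$ packets with disjoint supports therefore has entropy $\ln J$ and $F\cdot g\le C$. Hence $\psi(F)=\infty$. ∎

For a quadratic observable $Q$, let $Q(z)$ be its value in the coherent state with amplitudes $z_k$. Put $\|z\|_r=\|\omega^rz\|$.

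**Lemma 2.** *Let $\min\bar\beta=3c>0$. Let $Q-a^\dagger Aa$ be soft, and let $\mathcal P=\langle Q\rangle+\kappa\int\tilde\beta U$ with $\kappa\in\{0,1\}$.*

*(a) One can write $Q=a^\dagger A'a+R$ with $2c\,\omega\le A'\le C\omega$ and $R$ soft.*

*(b) Either there is $\delta>0$ such that all states satisfy*

$$\mathcal P\ge\delta\Big(E_0+\kappa\int U\Big)-C, \tag{7}$$

*or $\sup(S-\mathcal P)=\infty$ and $Q(z)\le0$ for some $z\neq0$ of finite energy.*

*Proof.* (a) We use Gårding's argument. Choose a smooth partition $\sum_l\chi_l^2=1$ of the unit sphere and points $\mathbf n_l$ in the supports. Then

$$T=\sum_l\chi_l(\hat p)\,\bar\beta(x,\mathbf n_l)\,\chi_l(\hat p)\ge3c .$$

Its entries are $\sum_l\chi_l(\hat p)^2\bar\beta_q(\mathbf n_l)+o(1)$. By (5), for a fine enough partition the banded matrix $\omega^{-1/2}A\omega^{-1/2}-T$ has norm at most $c$ after finitely many entries are deleted. Move those entries into $R$.

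(b) We always have $\mathcal P\ge3c\kappa\int U-C(1+E_0)$. By taking a convex combination, (7) follows from any bound $\mathcal P\ge\delta E_0-C$. If there is no such bound, there are states with $\mathcal P(\rho_l)\le E_l/l-l$, where necessarily $E_l=E_0(\rho_l)\to\infty$.

Along a subsequence, $\gamma_l/E_l$ and $\alpha_l/E_l$ converge entrywise. The commutators disappear in this scaling. The limits are therefore the second moments of a classical Gaussian sequence $z$ with $\mathbb E\|z\|_{1/2}^2\le1$.

Softness gives $\langle R\rangle_l/E_l\to\mathbb E R(z)$. By (a) this limit is at most $-2c$, so $z\ne0$ with positive probability. Fatou's lemma applied to $A'$ gives $\mathbb E Q(z)\le0$. If $\kappa\lambda>0$, then $\int U=O(E_l)$ and $\sigma_l/E_l\to0$, so the classical field $\phi_\Lambda[z]$ vanishes almost surely.

Some realization thus satisfies $z\ne0$, $Q(z)\le0$ and $\kappa\lambda\,\phi_\Lambda[z]=0$. In the equal mixture of the coherent states $rz,2rz,\dots,Jrz$, the value of $\mathcal P$ is at most its vacuum value. The entropy of the mixture tends to $\ln J$ as $r\to\infty$. ∎

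**Proof of Theorem 1.**

*The domain.* If $\beta>|\mathbf b|$ and $\xi=0$, the classical dominant energy condition gives

$$Q_F(z)\ge\min(\beta-|\mathbf b|)\,\|z\|_{1/2}^2 . \tag{8}$$

The two lemmas now give (iii). They also give (7), with $\kappa=1$, for every $F\in\mathcal D$. Since $|g_i|\le C(1+E_0+\int U)$, this bound persists uniformly near $F$. Thus $\mathcal D$ is open. As a supremum of affine functions, $\psi$ is convex and lower semicontinuous.

*The maximizer at fixed $F$.* Take a Gaussian maximizing sequence for $S-F\cdot g$. By (7) its energy is bounded. A subsequence converges in trace norm and entrywise in its second moments. The characteristic functions show that the limit is the Gaussian state with the limiting moments. Write

$$F\cdot g=cE_0+\langle a^\dagger(A'-c\omega)a\rangle+\int\tilde\beta U+\langle R\rangle .$$

Along the subsequence the first three terms are lower semicontinuous, while $\langle R\rangle$ and $S$ converge. So the limit $\rho_F$ is a maximizer, and each of the three terms must converge separately. The maximizer is unique among all states, because $S$ is strictly concave and $F\cdot g$ is convex.

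Convergence of $E_0$ implies trace-norm convergence of $\omega^{1/2}\gamma\,\omega^{1/2}$. Convergence of $\int\tilde\beta U$ makes the weak $L^2$ convergence of $\sqrt\lambda\,\sigma$ strong. Hence all the data converge to $g(\rho_F)$.

If $F_l\to F$, the states $\rho_{F_l}$ have bounded energy and form a maximizing sequence for $F$. The subgradient $-g(\rho_F)$ of $\psi$ is therefore continuous. So $\psi$ is $C^1$ on $\mathcal D$, with $\nabla\psi=-g(\rho_F)$.

*Exponential form.* Vary along $(1-t)\rho_F+t\rho$, use concavity of $S$, and let $t\to0$. This shows that $\rho_F$ maximizes $S-\langle K\rangle$, with $K$ as in (2). Lemma 2 with $\kappa=0$ gives

$$\delta H_0-C\le K\le C(H_0+1). \tag{9}$$

Thus $K$ is a closed form, and $e^{-K}$ has finite trace and finite energy. The Gibbs variational principle gives (2).

*Prescribed data.* Choose finitely many states whose data have a convex hull containing a ball of radius $r>0$ around $g^*$. Since $S\ge0$, we get $\psi(F)+F\cdot g^*\ge r|F|$. This function therefore attains its minimum, at a point of the open set $\mathcal D$. There $g(\rho_F)=g^*$. Any state with these data satisfies

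$$S(\rho)\le\psi(F)+F\cdot g^*=S(\rho_F),$$

with equality only for $\rho_F$. This proves (i).

*Uniqueness of the multipliers.* If $F$ and $F'$ give the same data, they give the same state and hence the same normal-ordered $K$. By (5) they have the same $\bar\beta$, hence the same $\tilde\beta$, and then $Q_F=Q_{F'}$. So $F\cdot g=F'\cdot g$ identically, and $F=F'$.

If $g(\rho_F)$ lay on the boundary of $\mathcal G$, a supporting hyperplane would give $G\ne0$ with $\rho_{F+G}=\rho_F$. This has just been excluded. Legendre duality now gives $F=\partial S_{\max}/\partial g^*$. ∎

**Relation to finite $N$.** Let $\Lambda<\infty$. Consider any $N$-component state with data $g^*$ per component, the interaction being evaluated without factorization. Let $\bar\rho$ be its averaged one-component marginal. Subadditivity and concavity bound its entropy by $NS(\bar\rho)$. Jensen's inequality gives $F\cdot g(\bar\rho)\le F\cdot g^*$, so $S(\bar\rho)\le S(\rho_F)$. The product $\rho_F^{\otimes N}$ attains this entropy bound and reproduces the data up to $O(1/N)$.

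## Off-equilibrium Green's functions

From now on we take case (A) with $\Lambda<\infty$. Let $\Pi$ project on $|k|\le\Lambda$. The Kadanoff–Baym equations are

$$(\Box+m^2+\Pi v\Pi)\,G_{\alpha\beta}(x,y)=-\delta(x-y)(\sigma_3)_{\alpha\beta},\qquad v=\tfrac\lambda2(\sigma-s), \tag{10}$$

where $\sigma$ now depends on time and $\sigma_3$ is the Pauli matrix. The canonical stress per component is

$$\theta_{ij}=\big\langle{:}\partial_i\phi\,\partial_j\phi+\tfrac12\delta_{ij}\big(\dot\phi^2-(\nabla\phi)^2-m^2\phi^2\big){:}\big\rangle-\delta_{ij}U .$$

**Theorem 2.** *For $F\in\mathcal D$ there are Bose operators $b_j$ with $K=\sum_j\epsilon_jb_j^\dagger b_j+{\rm const}$. The generalized KMS conditions of [1] take the closed form*

$$\langle O\,b_j\rangle=e^{-\epsilon_j}\langle b_jO\rangle$$

*for products $O$ of fields. Equations (10) with initial state $\rho_F$ have a unique solution for all times, and $\theta_{ij}(t,x)$ is smooth.*

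*Proof.* Write $K=a^\dagger ha+\frac12(\sum B_{kp}a_k^\dagger a_p^\dagger+{\rm h.c.})$. The matrix $h$ is banded with entries $O(\omega)$. The entries of $B$ decrease faster than any power, because $w$ is smooth.

Evaluate (9) in large coherent states and vary their phase. This gives $h\ge\delta\omega$ and $\|T\|<1$, where $T=h^{-1/2}B\bar h^{-1/2}$.

We use Theorems 1 and 2 of [12]. If $\|T\|<1$ and both $T$ and $B\bar h^{-1/2}$ are Hilbert–Schmidt, then $K$ is diagonalized by a unitarily implemented Bogoliubov transformation $\mathcal V$,

$$a_k=\sum_j\big[u_j(k)b_j+\bar y_j(k)b_j^\dagger\big],$$

which satisfies

$$\|\mathcal V\|^4\le\frac{1+\|T\|}{1-\|T\|},\qquad\Big(\sum_j\|y_j\|^2\Big)^{1/2}\le\frac{2\|T\|_{\rm HS}}{1-\|T\|}. \tag{11}$$

The min–max principle gives a discrete spectrum with $\epsilon_j\ge c\,j^{1/d}$. The KMS relation follows from $e^{-K}b_je^{K}=e^{\epsilon_j}b_j$.

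The eigenvalue equations are

$$hu_j+By_j=\epsilon_ju_j,\qquad(\bar h+\epsilon_j)y_j=-\bar Bu_j . \tag{12}$$

For $r=0,1,\dots$ we have, uniformly in $\epsilon\ge0$,

$$\|f\|_{r+1/2}\le C_r\|(h+\epsilon)f\|_{r-1/2},$$

and likewise for $\bar h$. For $r=0$ this follows from $h\ge\delta\omega$. For larger $r$, apply that case to $\min(\omega,M)^rf$. The commutator of this weight with $h$ is banded, with entries $O(\omega^r)$ uniformly in $M$. Induction and $M\to\infty$ give the estimate.

Iterating (12) gives $\|u_j\|_{-l}+\|y_j\|_{-l}\le C_l\epsilon_j^{-l}$. Since $B$ decreases rapidly, the estimate above then yields, for all $r$ and $l$,

$$\|y_j\|_r\le C_{r,l}\,\epsilon_j^{-l},\qquad\|u_j\|_{r+1/2}\le C_r\,\epsilon_j^{r+1}.$$

With $\bar n_j=(e^{\epsilon_j}-1)^{-1}$, the moments are

$$\gamma=\sum_j\big[\bar n_ju_ju_j^\dagger+(1+\bar n_j)\bar y_jy_j^T\big],\qquad\alpha=\sum_j\big[(1+\bar n_j)u_j\bar y_j^T+\bar n_j\bar y_ju_j^T\big]. \tag{13}$$

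Every term contains $\bar n_j$ or $y_j$. Hence $\gamma_{kp}$ and $\alpha_{kp}$ decrease faster than any power of $k$ and $p$.

Under (10), the moments of the modes $|k|\le\Lambda$ obey a closed polynomial system of ordinary differential equations. Their conserved energy bounds them, so the solution is unique and global. The other modes evolve freely. Rapid decrease is preserved, and all derivatives of the mode sums for $\theta_{ij}$ converge. ∎

## Example: pressure of an inhomogeneous medium

Let $d=3$. We start from constant $\beta=\beta_0$, $\mathbf b=0$, and an isotropic, rapidly decreasing $\xi$ with

$$\epsilon_k=\beta_0\omega_k+\xi_k>0,\qquad n_k=(e^{\epsilon_k}-1)^{-1}.$$

Choose $s=V^{-1}\sum_{|k|\le\Lambda}n_k/\omega_k$. Then $v=0$, so $m$ is the self-consistent mass $\mathcal M$ of [1], and $\rho_F$ is their state with $\beta(\mathbf k)=\epsilon_k/\omega_k$. Their example is $\xi_k=\ln(1+e^{-\beta_0\omega_k})$. Up to a constant fixed by the zero of energy, the pressure is $V^{-1}\sum n_kk^2/3\omega_k$.

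Now let $\beta(x)=\beta_0+\eta\cos qx_3$. We define the longitudinal pressure by momentum conservation,

$$\partial_3P_\parallel=-\partial_t\langle-{:}\dot\phi\,\partial_3\phi{:}\rangle ,$$

which includes the force due to the regularized interaction.

With $k=p+q\hat x_3$, put

$$n^+=n_p-n_k,\qquad n^-=1+n_p+n_k,\qquad L^\pm=\frac{n^\pm}{\epsilon_k\mp\epsilon_p},\qquad\{X\}=\frac1V\sum_{p,\pm}X^\pm .$$

When $\epsilon_k=\epsilon_p$, set $L^+=n_p(1+n_p)$. Inside braces all factors carry the same sign, $e$ and $\sigma$ are the vertices (3), and $\hat w=\hat w(\nu)$. For $\lambda>0$ define

$$v_0=-\frac{2\{\sigma e\hat wL\}}{4/\lambda+\beta_0\{\sigma^2L\}},\qquad c_0=-\big(e\hat w+\tfrac12\beta_0v_0\sigma\big)L. \tag{14}$$

**Theorem 3.** *At each time, the non-constant part of $P_\parallel$ is $\eta P_1(t)\cos qx_3+o(\eta)$. For large $\zeta$, the Laplace transform of $P_1$ is*

$$\tilde P_1(\zeta)=\frac{\zeta}{q^2}\left\{\frac{\nu e\,(\nu c_0+\frac12\zeta\tilde v\,\sigma n)}{\zeta^2+\nu^2}\right\},\qquad\tilde v=\frac{2\zeta\{\sigma c_0/(\zeta^2+\nu^2)\}}{4/\lambda+\{\sigma^2n\nu/(\zeta^2+\nu^2)\}}. \tag{15}$$

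*Its initial value is*

$$P_1(0)=-\frac{\{\nu^2e^2\hat wL\}}{q^2}-\frac{\{\sigma e\hat wL\}\,\{\nu e\sigma L(\xi_k\mp\xi_p)\}}{q^2\,(4/\lambda+\beta_0\{\sigma^2L\})}. \tag{16}$$

*Proof.* We first justify the expansion. The perturbation of $K$ is form-bounded by $H_0+1$. The Gibbs moments are therefore analytic in $(\eta,v)$ near zero, with bounds uniform in the mode labels.

The gap equation is finite-dimensional. Its Jacobian is diagonal in wave number, with entries $2/\lambda+\frac12\beta_0\{\sigma^2L\}>0$. It thus has an analytic solution, which by convexity is the maximizer. The decay bounds of Theorem 2 are uniform for small $\eta$. Interpolating them with the entrywise $O(\eta^2)$ remainder makes the remainder in the mode sums $o(\eta)$. The finite-dimensional evolution preserves this at fixed time.

To first order write

$$v=\eta v_1(t)\cos qx_3,\qquad\langle a_p^\dagger a_k\rangle=\tfrac\eta2c^+(t),\qquad\langle a_ka_{-p}\rangle=\tfrac\eta2c^-(t).$$

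Duhamel's formula for $e^{-K}$ gives $c(0)=-(e\hat w+\frac12\beta_0v_1(0)\sigma)L$. The gap equation is $2v_1/\lambda=\{\sigma\,{\rm Re}\,c\}$. Together they give $v_1(0)=v_0$ and $c(0)=c_0$.

Equations (10) become $i\dot c=\nu c+\frac12v_1\sigma n$. The Laplace transform of ${\rm Re}\,c$ is therefore

$$\frac{\zeta c_0-\frac12\tilde v\,\sigma n\nu}{\zeta^2+\nu^2},$$

where $\tilde v$ is the transform of $v_1$. Substitution in the gap equation gives the second formula in (15).

By reflection symmetry the momentum density is $-\eta\sin qx_3\,\{j_3\,{\rm Im}\,c\}$. From (3), $qj_3^\pm=\nu^\pm e^\pm$. Momentum conservation then gives

$$P_1(t)=q^{-2}\big\{\nu e\,(\nu\,{\rm Re}\,c+\tfrac12v_1\sigma n)\big\}.$$

Its transform is (15). At $t=0$, the identity $n-\beta_0\nu L=(\xi_k\mp\xi_p)L$ gives (16). ∎

No expansion in $q$ or $\lambda$ has been made. In (16) the only sum that diverges with $\Lambda$ is $\{\sigma^2L\}$. Its logarithm is absorbed by the usual renormalization

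$$\frac4{\lambda_r}=\frac4\lambda+\frac1V\sum_{|k|\le\Lambda}\frac1{2\omega_k^3}.$$

For a thermal background, $\xi=0$, the second term of (16) vanishes. The initial pressure modulation then depends on the coupling only through $\mathcal M$, at every wavelength. Taking $V\to\infty$ and then $q\to0$ gives $-\int p_3^2\,n_p(1+n_p)\,d^3p/(2\pi)^3$. This is the equilibrium value of $dP/d\beta$, as expected.

For short gathering times we can also treat an arbitrary amplitude.

**Theorem 4.** *Let $\beta$ be a positive trigonometric polynomial, $\mathbf b=\xi=0$, and $\hat w(\nu)=W(\tau\nu)$. Fix $\beta,\lambda,s,\Lambda$ and $V$. As $\tau\to0$, in each Fourier coefficient,*

$$\tau^2\beta\,\theta_{ij}(0,x)\longrightarrow\frac{c_W}{480\pi^2}\big(\partial_i\partial_j+3\delta_{ij}\nabla^2\big)\beta,\qquad c_W=\int_0^\infty\nu W(\nu)\,d\nu. \tag{17}$$

In particular, the mean pressure $P=\frac13\theta_{ii}$ satisfies $\tau^2\beta P\to c_W\nabla^2\beta/144\pi^2$. The limit is independent of mass and coupling. If $c_W\neq0$, for example if $W\geq0$, the pressure has no sharp-time limit for any non-constant $\beta$.

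*Proof.* All constants below are independent of $\tau$.

*Uniform bounds.* By (8), (4) and $\sum\omega_k^{-4}<\infty$, the estimates (11) hold uniformly for $Q_F$ and for $Q_F-\delta\mathcal N$ with small $\delta>0$. By (13), both Gibbs states have bounded $\langle\mathcal N\rangle$, and hence bounded $U$. Use the first as a trial state and the Gibbs principle for the second. This gives

$$\delta\langle\mathcal N\rangle_{\rho_F}\le\ln{\rm Tr}\,e^{-Q_F+\delta\mathcal N}-\ln{\rm Tr}\,e^{-Q_F}+C\le C',$$

where the last step uses convexity in $\delta$. Thus ${\rm Tr}\,\gamma$, $\|\alpha\|_{\rm HS}$, $v$ and $U$ are bounded. Since $\|B\|_{\rm HS}=O(\tau^{-1/2})$, comparison with the vacuum gives $E_0=O(\tau^{-1/2})$. Only the pair part of $\theta_{ij}$ can therefore contribute to (17).

*Decay of $\alpha$.* The identity $\langle[a_ka_p,K]\rangle=0$ reads

$$\mathcal L\alpha:=h\alpha+\alpha h^T=-(B+B\gamma^T+\gamma B). \tag{18}$$

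Let $\mu_{kp}=\min(\omega_k,\omega_p)$ act entrywise. Pair (18) with $\mu^{2r-1}\alpha$ for $r=2,3$; the sums converge by Theorem 2. We have $h\ge c\omega-C$, and the commutator $[\mathcal L,\mu^{r-1/2}]$ is banded with entries $O(\mu^{r-1/2})$. In Hilbert–Schmidt norms this gives

$$c\|\mu^r\alpha\|^2\le C\|\mu^{r-1/2}\alpha\|^2+\|\mu^r\alpha\|\,\|\mu^{r-1}\mathcal L\alpha\| .$$

The first term on the right is absorbed by interpolation with $\|\alpha\|\le C$. By (4) and (18), $\|\mu^{r-1}\mathcal L\alpha\|=O(\tau^{1/2-r})$. Hence

$$\|\mu^r\alpha\|=O(\tau^{1/2-r}). \tag{19}$$

*The leading term.* The pair vertex of $\theta_{ij}$ is $t^-=|p|(\hat p_i\hat p_j-\delta_{ij})+O(1)$. For a real trigonometric polynomial $f$, put

$$X_{k,-p}=(\beta f)_{k-p}\,t^-,\qquad Y_{k,-p}=f_{k-p}\,t^-/\nu^- .$$

The pair part of $\int f\beta\,\theta_{ij}$ is ${\rm Re}\langle X,\alpha\rangle$. Since $h_{p+q,p}=|p|\beta_q+O(1+\tau^2\omega_p)$, the kernel $\mathcal LY-X$ is $O(1+\tau^2\omega)$ and is supported on finitely many values of $k-p$. By (19) and $\sum\omega_k^{-4}<\infty$, its pairing with $\alpha$ is $O(\tau^{-3/2})$.

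The operators $Y$ and $B$ are bounded, so the terms of (18) containing $\gamma$ contribute $O(1)$. Therefore

$$\int f\beta\,\theta_{ij}=-\sum_q\bar f_q\beta_q\sum_p\frac{t^-e^-\hat w(\nu^-)}{\nu^-}+O(\tau^{-3/2}).$$

At large $p$ the last summand has the leading term

$$\frac{W(2\tau|p|)}{8|p|}(\delta_{ij}-\hat p_i\hat p_j)\big(q^2-(q\cdot\hat p)^2\big).$$

The angular factor averages to $\frac2{15}(q_iq_j+3q^2\delta_{ij})$. After rescaling $p$ by $\tau$ we obtain a Riemann sum, and

$$\frac{\tau^2}V\sum_p\frac{t^-e^-\hat w(\nu^-)}{\nu^-}\longrightarrow\frac{c_W}{480\pi^2}(q_iq_j+3q^2\delta_{ij}).$$

This is (17). ∎

## Summary and outlook

For the densities (1), the Jaynes–Gibbs principle has a unique solution for all interior data, with no smallness condition on the coupling, the gradients or the departure from equilibrium. The relation between the multipliers and the entropy, formal in [1], holds exactly. The homogeneous state of [1] is one member of this family, and (15) extends its pressure to a space- and time-dependent medium. Equation (17) shows that in $3+1$ dimensions the replacement $\beta\to\beta(x)$ suggested in [1] cannot be obtained with finite canonical pressure by shrinking the gathering interval to zero.

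The results concern a finite box and finitely many data. For $d=3$ the interaction keeps an arbitrary finite cutoff, and (15) is of first order in the amplitude. For $\lambda>0$ the average in (1) uses the free evolution; case (B) needs neither this average nor a cutoff. Averaging along the interacting evolution, and prescribing complete density profiles, remain open problems.
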